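\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{conjecture}{\bf Conjecture}
\newtheorem{corollary}{\bf Corollary}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{Unique Crossing for Weighted Sums of Log-Concave and Gamma Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unique crossing conjecture of Diaconis and Perlman compares two weighted sums of iid gamma variables whose weights are ordered by majorization. Yu showed that it is true precisely when the gamma density is log-concave. We prove unique crossing for every log-concave distribution, provided that one of the two nonnegative weight vectors $w$ satisfies $\sum w_i^2\geq C\max w_i^2$, where $C$ is an absolute constant. A similar condition restores the conjecture for all gamma shapes, including $\chi^2_1$. No condition is needed for comparisons with equal weights or between sample means. For arbitrary weights we confine all crossings to a window of optimal order around the mean, which gives a version of Proschan's peakedness theorem without symmetry.
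\end{abstract}

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent copies of a nondegenerate random variable $X$ with finite variance. For $\theta\in\mathbb R^n$ put $S_\theta=\sum_i\theta_iX_i$, and let $F_\theta$ be its distribution function. We write $\eta\prec\theta$ when $\eta$ is a convex combination of permutations of $\theta$ (Marshall, Olkin and Arnold 2011). We say that $F_\theta$ and $F_\eta$ {\it cross exactly once} if they differ and, for some $x_0$, we have $F_\theta\geq F_\eta$ on $(-\infty,x_0)$ and $F_\theta\leq F_\eta$ on $(x_0,\infty)$. For gamma distributed $X$ and nonnegative weights, Diaconis and Perlman (1990) proposed the following unique crossing conjecture (UCC).
\begin{conjecture}
\label{ucc}
Whenever $\eta\prec\theta$ and $\eta$ is not a rearrangement of $\theta$, the functions $F_\theta$ and $F_\eta$ cross exactly once.
\end{conjecture}
They proved several cases, among them $n=2$ and the case of constant $\eta$. Yu (2017) proved the UCC for shape parameters $\alpha\geq1$ and found three crossings for every $\alpha<1$. The dividing line is thus log-concavity of the density. For {\it symmetric} log-concave $X$ the UCC follows from the peakedness theorem of Proschan (1965), and the crossing is at the center of symmetry. It is natural to ask whether log-concavity alone is responsible, and what survives for $\alpha<1$, a range that contains Gaussian quadratic forms ($\alpha=1/2$). Yu's proof depends on identities special to the gamma family. So do the bounds on the location of the crossings due to Bock et al.\ (1987), Sz\'ekely and Bakirov (2003) and Roosta-Khorasani and Sz\'ekely (2015). The last authors remark that no general counterpart of Proschan's theorem is available for asymmetric laws.

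Our main result, Theorem~\ref{main}, is that the UCC for nonnegative weights holds for {\it every} log-concave $X$ unless both $\theta$ and $\eta$ have bounded effective dimension, measured by $\sum w_i^2/\max w_i^2$. The bound depends neither on $n$ nor on the law of $X$. The same theorem covers every $\alpha<1$ once $\alpha\sum\theta_i^2/\max\theta_i^2$ exceeds an absolute constant. Theorem~\ref{location} locates the crossings for all weights. Section~2 shows that any jointly log-concave mean-preserving spread produces a single crossing. This settles several basic comparisons with no condition on the weights, and is an ingredient of the main proof. We also show there that the number of crossings is unbounded as $\alpha\downarrow0$. We do not settle the log-concave case in which both effective dimensions are small, beyond Corollary~\ref{blocks}, and we do not compute the absolute constants.

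\section{Special cases and multiple crossings}
A random vector is called log-concave if it has a log-concave density on some affine subspace. This property is preserved by linear maps and by sums of independent vectors. Our first result requires no independence.

\begin{theorem}
\label{spread}
Let $(Z,U)$ be a log-concave random vector in $\mathbb R^2$ with $E(U\,|\,Z)=0$, and let $0\leq s<t$. Then
$$x\mapsto E(Z+tU-x)_+-E(Z+sU-x)_+$$
is a nonnegative log-concave function. Unless $U=0$ almost surely, the distribution functions of $Z+tU$ and $Z+sU$ cross exactly once.
\end{theorem}

\begin{corollary}
\label{blocks}
Let $(X_1,\ldots,X_n)$ be exchangeable and log-concave. Fix a partition of $\{1,\ldots,n\}$, and obtain $\bar\theta$ from $\theta\in\mathbb R^n$ by replacing each component with the average over its block. If $\eta=\bar\theta+s(\theta-\bar\theta)$ with $0\leq s<1$, then $F_\theta$ and $F_\eta$ either coincide or cross exactly once.
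\end{corollary}
\begin{proof}
Take $Z=S_{\bar\theta}$ and $U=S_\theta-S_{\bar\theta}$. Permutations of the $X_i$ within blocks preserve the joint law and fix $Z$, and the average of $U$ over these permutations is zero. Hence $E(U\,|\,Z)=0$, and Theorem~\ref{spread} applies with $t=1$.
\end{proof}

{\bf Remark 1.} Corollary~\ref{blocks} includes the case of constant $\eta$ and, after a transposition if necessary, the case where $\eta\prec\theta$ differ in two components. In particular, for any log-concave population, the distribution functions of two sample means with different sample sizes cross exactly once.

We use the following theorem of Pr\'ekopa (1973).
\begin{lemma}
\label{prekopa}
If $p\geq0$ is log-concave on $\mathbb R^k\times\mathbb R^l$, then $x\mapsto\int p(x,y)\dd y$ is log-concave.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{spread}]
Call the function in the statement $D$. Adding a small independent isotropic Gaussian vector to $(Z,U)$ preserves the hypotheses, and log-concavity passes to pointwise limits. So for the first assertion we may assume that $(Z,U)$ has a log-concave density $p$ on $\mathbb R^2$. Then
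$$D(x)=\int k(z,x-z)\dd z,\qquad k(z,r)=\int\{(tu-r)_+-(su-r)_+\}\,p(z,u)\dd u .$$
Put $a(u,r)=(\min\{tu-r,\,(t-s)u\})_+$ and
$$A_\pm(z,r)=\int a(\pm u,\pm r)\,p(z,u)\dd u .$$
The function $a$ is the positive part of a concave function. By Lemma~\ref{prekopa}, both $A_+$ and $A_-$ are log-concave in $(z,r)$. Direct inspection gives
$$(tu-r)_+-(su-r)_+=\begin{cases}a(u,r),& r\geq0,\\ (t-s)u+a(-u,-r),& r\leq0.\end{cases}$$
For almost every $z$ we have $\int u\,p(z,u)\dd u=0$. For such $z$, therefore, $k=A_+$ when $r\geq0$ and $k=A_-$ when $r\leq0$. Moreover, with
$$c(z)=(t-s)\int u_+\,p(z,u)\dd u=(t-s)\int(-u)_+\,p(z,u)\dd u,$$
we have $A_\pm\leq c$ for all $r$, while $A_+=c$ for $r\leq0$ and $A_-=c$ for $r\geq0$. It follows that
$$k(z,r)=\min\{A_+(z,r),\,A_-(z,r)\}\quad\text{for all } r.$$
A minimum of log-concave functions is log-concave. A second use of Lemma~\ref{prekopa} shows that $D$ is log-concave.

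In particular $D$ is unimodal. Its right derivative is $\Pr(Z+tU\leq x)-\Pr(Z+sU\leq x)$, which is thus first nonnegative and then nonpositive. The two laws differ because their variances differ by $(t^2-s^2)EU^2$.
\end{proof}

From now on, for $\eta\prec\theta$, we write
$$D(x)=E(S_\theta-x)_+-E(S_\eta-x)_+ .$$
Jensen's inequality gives $D\geq0$. The right derivative of $D$ is $F_\theta-F_\eta$, so the UCC asserts that $D$ is unimodal. For small gamma shapes $D$ can have many modes. The next theorem carries the separation of scales in Yu's counterexample through $\lceil1/\alpha\rceil$ scales.

\begin{theorem}
\label{many}
Let $X\sim{\rm gamma}(\alpha,1)$ with $0<\alpha<1$, and put $k=\lceil1/\alpha\rceil$. There are nonnegative vectors $\eta\prec\theta$ of length $k+1$ for which $F_\theta-F_\eta$ has at least $2k-1$ sign changes.
\end{theorem}
\begin{proof}
Take $\theta=(1,\epsilon,\ldots,\epsilon^{k-1},0)$. Let $\eta_i=\theta_i-t\theta_i^{-1/2}$ for $i\leq k$, and $\eta_{k+1}=t\sum_{i\leq k}\theta_i^{-1/2}$. For fixed $\epsilon\in(0,1)$ and small $t>0$, the vector $\eta$ is positive and $\eta\prec\theta$. With $L_\theta(s)=\prod_i(1+\theta_is)^{-\alpha}$, the Laplace transform of $D$ is $(L_\theta-L_\eta)/s^2$. As $t\downarrow0$, the transform of $D/(\alpha t)$ tends to
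$$\hat h(s)=L_\theta(s)\sum_{i=1}^k\frac{\sqrt{\theta_i}}{1+\theta_is},$$
which is the transform of a nonnegative integrable function $h$.

Fix $j\leq k$ and put $\beta=(j-1)\alpha<1$. As $\epsilon\downarrow0$, the term $i=j$ dominates the sum in $\hat h(s/\theta_j)$, and
$$\theta_j^{-1/2}\prod_{i<j}(\theta_i/\theta_j)^\alpha\,\hat h(s/\theta_j)\to s^{-\beta}(1+s)^{-1-\alpha},\qquad s>0.$$
The limit is the transform of a function $w_j$. For $j=1$ this is the gamma$(1+\alpha,1)$ density, and for $j>1$ it is the convolution of that density with $y^{\beta-1}/\Gamma(\beta)$. Since $\beta<1$, each $w_j$ is continuous and positive on $(0,\infty)$ and tends to zero at both ends.

Say that a function has a {\it peak} in an interval if the interval contains three disjoint subintervals of equal length, such that the integral over the middle one exceeds each of the other two. For some $A>1$, every $w_j$ has a peak in $[1/A,A]$. By the continuity theorem for Laplace transforms of positive measures, if $\epsilon$ is small then $h$ has a peak in each of the $k$ disjoint intervals $[\theta_j/A,A\theta_j]$. Fix such an $\epsilon$. By the same theorem $D$ has these peaks when $t$ is small. In each of the $k$ intervals, $D'=F_\theta-F_\eta$ then takes a positive value followed by a negative one.
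\end{proof}

\section{The main theorem and its proof}
\begin{theorem}
\label{main}
There is an absolute constant $C_0$ with the following property. Suppose $\eta\prec\theta$ and $\eta$ is not a rearrangement of $\theta$. Then $F_\theta$ and $F_\eta$ cross exactly once in each of these cases:
\begin{enumerate}
\item[(a)] $X$ is log-concave and $\sum\theta_i^2\geq C_0\max\theta_i^2$;
\item[(b)] $X$ is log-concave, the weights are nonnegative, and $\sum\eta_i^2\geq C_0\max\eta_i^2$;
\item[(c)] $X\sim{\rm gamma}(\alpha,1)$ with $0<\alpha<1$, and $\alpha\sum\theta_i^2\geq C_0\max\theta_i^2$.
\end{enumerate}
In (a) and (c) the weights may have either sign.
\end{theorem}

\begin{corollary}
(i) If $X$ is a sum of $m\geq C_0$ iid log-concave variables, then Conjecture~\ref{ucc} holds for all real weights.
(ii) Let $G$ be a standard Gaussian vector and let $A,B$ be real symmetric matrices with different spectra, that of $A$ majorizing that of $B$. If ${\rm tr}\,A^2\geq2C_0\|A\|_{\rm op}^2$, then the distribution functions of $G^\top AG$ and $G^\top BG$ cross exactly once.
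\end{corollary}
\begin{proof}
For (i), repeat each weight $m$ times and use case (a). For (ii), diagonalize and use case (c) with $\alpha=1/2$.
\end{proof}

For the rest of the paper $X$ is either log-concave or gamma$(\alpha,1)$ with $\alpha<1$. We let $\lambda$ be the standard deviation of $X$ in the first case, and $\lambda=1$ in the second. The next result places no restriction on the weights.

\begin{theorem}
\label{location}
There is an absolute constant $C_1$ such that, for all real vectors $\eta\prec\theta$ and with $w=C_1\lambda\|\theta\|_\infty$,
$$F_\theta(x)\geq F_\eta(x)\ \text{ for } x<ES_\theta-w,\qquad F_\theta(x)\leq F_\eta(x)\ \text{ for } x>ES_\theta+w.$$
For log-concave $X$ this also holds with $w=4(\Var S_\theta)^{1/2}$.
\end{theorem}

{\bf Remark 2.} Let $X$ be log-concave with mean $\mu$ and variance $\sigma^2$. By Theorem~\ref{location}, $\Pr(|S_\theta-\mu|>r)$ is a Schur-convex function of the probability vector $\theta$ for every $r>4\sigma$. Proschan's theorem gives this for every $r>0$, but needs symmetry. For gamma variables, Hallman (2024) conjectured a window proportional to $\|\theta\|_\infty$ with a specific constant. We make no claim about that constant.

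We collect the known results that will be needed.
\begin{lemma}
\label{known}
(a) A log-concave variable $X$ with mean $0$ and variance $1$ has density at most $1$ (Lov\'asz and Vempala 2007, Lemma~5.5), and $EX^4\leq9$ (Eitan 2024).

(b) Every mode $M$ of a unimodal variable $W$ satisfies $(M-EW)^2\leq3\Var W$ (Johnson and Rogers 1951). Hence $|M|\leq2(EW^2)^{1/2}$, by the Cauchy--Schwarz inequality.

(c) Self-decomposable laws are unimodal (Yamazato 1978). They include all real linear combinations of independent gamma variables.

(d) If log-concave densities converge in distribution to a law with a density, then the limit is log-concave and the densities converge almost everywhere (Cule and Samworth 2010, Proposition~2).
\end{lemma}
In (d), concavity of the logarithms makes the convergence locally uniform in the interior of the limiting support. A quantile function satisfies $Q'=1/f(Q)$, where $f$ is the density. So on the real line the quantile functions and their derivatives converge uniformly on compact subsets of $(0,1)$.

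Since $\sum\eta_i=\sum\theta_i$, we may center $X$. After rescaling we may assume
\begin{equation}
\label{norm}
EX=0,\qquad \lambda=1,\qquad \|\theta\|_\infty=1 .
\end{equation}
Put $v=\Var X$, so that $v=1$ or $v=\alpha$, and put $s_\nu^2=\Var S_\nu=v\sum\nu_i^2$. The hypotheses in (a) and (c) of Theorem~\ref{main} now both read $s_\theta^2\geq C_0$. The proofs rest on two lemmas, which we establish at the end of the section.

\begin{lemma}
\label{mixture}
Assume (\ref{norm}) and $\eta\prec\theta$. Then
\begin{equation}
\label{rep}
D(x)=\frac12\int_{s_\eta^2}^{s_\theta^2}B_u(x)\dd u,
\end{equation}
where the $B_u$ are continuous unimodal probability densities. For an absolute constant $C_1$:

(a) all modes of $B_u$ lie in $[-C_1,C_1]$, and for log-concave $X$ they also lie in $[-4\sqrt u,4\sqrt u]$;

(b) if $u\geq4C_1^2$, then $B_u$ is strictly concave on $[-C_1,C_1]$.
\end{lemma}

\begin{lemma}
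\label{normal}
Assume $EX=0$, $\lambda=1$ and $\|\nu\|_\infty\leq1$. Let $Y$ be independent of $S_\nu$ with $EY^2\leq8$, and let $s\geq4$ satisfy $s^2-2\leq s_\nu^2\leq s^2$. Then the distribution function $P$ of $Y+S_\nu$ is three times continuously differentiable, and
$$\sup_x\left|\frac{{\rm d}^l}{{\rm d}x^l}\{P(x)-\Phi(x/s)\}\right|\leq C_2\,s^{-l-1},\qquad l=0,1,2,3,$$
where $\Phi$ is the standard normal distribution function and $C_2$ is absolute.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{location}]
By Lemma~\ref{mixture}(a), each $B_u$ is nondecreasing on $(-\infty,-w]$ and nonincreasing on $[w,\infty)$, for either choice of $w$. By (\ref{rep}) the same is true of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, cases (a) and (c)]
The two laws differ because $s_\eta<s_\theta$. The case $\eta=0$ is trivial, so assume $\eta\neq0$. By Theorem~\ref{location} it suffices to show that on $J=[-C_1,C_1]$ a negative value of $F_\theta-F_\eta$ is never followed by a positive one. If $s_\eta\geq2C_1$, then $D$ is concave on $J$ by Lemma~\ref{mixture}(b), and we are done.

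Suppose $s_\eta<2C_1$. Apply Lemma~\ref{normal} with $Y=0$ and $\nu=\theta$. If $s_\theta^2\geq C_0$ with $C_0$ a large absolute constant, then
\begin{equation}
\label{flat}
\frac14<F_\theta(x)<\frac34,\qquad F_\theta'(x)<\frac1{100\,C_1},\qquad x\in J.
\end{equation}
The variable $S_\eta$ has a unimodal density $f_\eta$, by log-concavity or by Lemma~\ref{known}(c). Suppose $1/4\leq F_\eta(x)\leq3/4$. One of the two half-lines starting at $x$ carries density at most $f_\eta(x)$, and its probability is at least $1/4$. By Chebyshev's inequality, its intersection with $[-4s_\eta,4s_\eta]$ has probability at least $3/16$. Hence
$$f_\eta(x)\geq\frac3{128\,s_\eta}>\frac1{100\,C_1}.$$
Together with (\ref{flat}), this shows that on $J$ the function $F_\theta-F_\eta$ is positive while $F_\eta<1/4$, decreasing while $1/4\leq F_\eta\leq3/4$, and negative while $F_\eta>3/4$.
\end{proof}

In case (b) a few components of $\theta$ may dominate, and the window of Theorem~\ref{location} can be much wider than the spread of $S_\eta$. We control the tails by passing through a block average of $\theta$.

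\begin{proof}[Proof of Theorem~\ref{main}, case (b)]
Write $d(\zeta)=\sum\zeta_i^2/\max\zeta_i^2$. If no constant works, there is a sequence of counterexamples $(X,n,\theta,\eta)$ along which $d(\eta)\to\infty$. By case (a), $d(\theta)$ is bounded along this sequence. We omit the sequence index. Arrange the weights in decreasing order, and replace (\ref{norm}) by the normalization $EX=0$, $\Var X=1$, $s_\theta=1$. Then $\theta_1$ is bounded away from zero, while $\eta_1=o(s_\eta)$ and $s_\eta\leq1$.

We first construct an intermediate vector. Put $a_j=(\theta_1+\cdots+\theta_j)/j$, let $k$ be the largest index with $a_k\geq\eta_1$, and set
$$\nu=(a_k,\ldots,a_k,\theta_{k+1},\ldots,\theta_n).$$
Comparing partial sums gives $\eta\prec\nu\prec\theta$. If $k=n$ then $a_k=\eta_1$. If $k<n$, nonnegativity gives $a_k\leq2a_{k+1}<2\eta_1$. So $L\equiv\|\nu\|_\infty\leq2\eta_1$, and therefore $L\to0$ and $d(\nu)\to\infty$. By Lemma~\ref{known}(a) and Lyapunov's theorem, $S_\eta/s_\eta$ and $S_\nu/s_\nu$ converge in distribution to a standard normal variable $G$.

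Next we identify the limit of $S_\theta$. The function equal to $t^2$ on $[0,L]$ and to $2Lt-L^2$ on $[L,\infty)$ is convex. It is at most $t^2$ everywhere, and at most $2\sqrt L\,t^2$ for $t>\sqrt L$. Since $\nu\prec\theta$,
\begin{equation}
\label{huber}
s_\eta^2\leq s_\nu^2\leq\sum_{\theta_i\leq\sqrt L}\theta_i^2+2\sqrt L .
\end{equation}
Pass to a subsequence along which $s_\eta\to\tau_\eta$, $s_\nu\to\tau_\nu$, the sum in (\ref{huber}) tends to $\tau_*^2$, and $\sum_{\theta_i>\sqrt L}\theta_iX_i$ converges in distribution to some $W$. Then $\tau_\eta\leq\tau_\nu\leq\tau_*$, and $\tau_*<1$ because $\theta_1$ is eventually excluded from the sum in (\ref{huber}). By Lyapunov's theorem, $S_\theta$ converges in distribution to $S=W+\tau_*G$, with independent summands. Lemma~\ref{known}(a) and (d) show that $S$ has mean $0$, variance $1$ and a log-concave density $f$. Let $Q$ be its quantile function.

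Let $\tau$ be either $\tau_\eta$ or $\tau_\nu$. In distribution, $S=W_\tau+\tau G$ with $W_\tau$ nondegenerate and independent of $G$. We claim that
\begin{equation}
\label{disp}
Q'(p)>\tau\,(\Phi^{-1})'(p),\qquad 0<p<1.
\end{equation}
This is clear for $\tau=0$. For $\tau>0$ it is a strict form of the familiar fact that convolution increases the dispersion of a log-concave law (Lewis and Thompson 1981). Indeed, put $x=Q(p)$ and $V=\Phi((x-W_\tau)/\tau)$, so that $EV=p$. The function $I=\Phi'\circ\Phi^{-1}$ is strictly concave, so $\tau f(x)=EI(V)<I(p)$, which is (\ref{disp}).

Thus $Q-\tau\Phi^{-1}$ is strictly increasing, and its integral over $(0,1)$ is zero. Choose $\delta\in(0,1/2)$ so that, for both values of $\tau$, this function is negative at $\delta$ and positive at $1-\delta$. Write $Q_\zeta$ for the quantile function of $S_\zeta$. By Lemma~\ref{known}(d) and the comment after it, the following hold far enough along the subsequence:
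\begin{enumerate}
\item[(i)] $Q_\theta-Q_\eta$ is strictly increasing on $[\delta,1-\delta]$;
\item[(ii)] $Q_\theta-Q_\eta$ and $Q_\theta-Q_\nu$ are negative at $\delta$ and positive at $1-\delta$;
\item[(iii)] $Q_\eta(\delta)<-C_1L$ and $Q_\eta(1-\delta)>C_1L$.
\end{enumerate}
For (iii) we used $L=o(s_\eta)$.

Since $\nu$ is a block average of $\theta$, Corollary~\ref{blocks} and (ii) give $Q_\theta\geq Q_\nu$ on $[1-\delta,1)$. Theorem~\ref{location} for the pair $\eta\prec\nu$, together with (iii), gives $Q_\nu\geq Q_\eta$ on the same interval. In the same way $Q_\theta\leq Q_\nu\leq Q_\eta$ on $(0,\delta]$. In view of (i), $Q_\theta-Q_\eta$ changes sign exactly once on $(0,1)$, from $-$ to $+$. Equivalently, $F_\theta$ and $F_\eta$ cross exactly once, which is a contradiction.
\end{proof}

It remains to prove the two lemmas. We begin with the normal approximation, where the point is uniformity in the law of $X$.

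\begin{proof}[Proof of Lemma~\ref{normal}]
Let $\varphi$ be the characteristic function of $X$. Throughout, $C$ denotes absolute constants. We first show that
\begin{equation}
\label{decay}
|\varphi(t)|\leq(1+t^2/100)^{-v/2},\qquad t\in\mathbb R.
\end{equation}
In the gamma case $|\varphi(t)|=(1+t^2)^{-v/2}$. In the log-concave case the density is unimodal and at most $1$, so its total variation is at most $2$ and $|\varphi(t)|\leq2/|t|$. This gives (\ref{decay}) for $|t|\geq4$. For $0<|t|<4$, choose an integer $j$ with $4\leq2^j|t|\leq8$, and iterate the standard inequality $1-|\varphi(2t)|^2\leq4(1-|\varphi(t)|^2)$. We get
$$\frac34\leq1-|\varphi(2^jt)|^2\leq\frac{64}{t^2}\,(1-|\varphi(t)|^2).$$
Hence $|\varphi(t)|^2\leq1-3t^2/256$, and (\ref{decay}) follows.

Put $r=s_\nu$, so that $r^2\geq s^2/2$. Let $\varphi_\nu$ and $\psi$ be the characteristic functions of $S_\nu$ and $Y+S_\nu$. Since $1+by\geq(1+y)^b$ for $0\leq b\leq1$ and $y\geq0$, (\ref{decay}) yields
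\begin{equation}
\label{large}
|\psi(t)|\leq|\varphi_\nu(t)|\leq(1+t^2/100)^{-s^2/4}.
\end{equation}
There is an absolute $\delta\in(0,1]$ such that $|\log\varphi(t)+vt^2/2|\leq Cv|t|^3$ for $|t|\leq\delta$. This follows from Taylor's formula and Lemma~\ref{known}(a) in the log-concave case, and from $\log\varphi(t)=-v\{\log(1-{\rm i}t)+{\rm i}t\}$ in the gamma case. Summing over the components of $\nu$, and decreasing $\delta$ if necessary, we have
$$|\log\varphi_\nu(t)+r^2t^2/2|\leq Cr^2|t|^3\leq r^2t^2/4,\qquad |t|\leq\delta.$$
Also $|Ee^{{\rm i}tY}-1|\leq\sqrt8\,|t|$ and $0\leq s^2-r^2\leq2$. Therefore
\begin{equation}
\label{small}
|\psi(t)-e^{-s^2t^2/2}|\leq C(|t|+s^2|t|^3)\,e^{-s^2t^2/8},\qquad |t|\leq\delta.
\end{equation}
For $l=0,1,2,3$ we now obtain
$$\int|t|^{l-1}\,|\psi(t)-e^{-s^2t^2/2}|\dd t\leq Cs^{-l-1}.$$
Here (\ref{small}) handles $|t|\leq\delta$. By (\ref{large}) and $s\geq4$, the integral over $|t|>\delta$ is finite and exponentially small in $s^2$. Fourier inversion completes the proof.
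\end{proof}

To obtain (\ref{rep}) we change two weights at a time, as Proschan (1965) did. For gamma variables the resulting derivative formula, and its link with the modes of gamma convolutions, appear in Sz\'ekely and Bakirov (2003), Roosta-Khorasani and Sz\'ekely (2015) and Yu (2017, Lemma~2).

\begin{proof}[Proof of Lemma~\ref{mixture}]
For $-1\leq b<a\leq1$ define
$$q(x)=\frac{E[(X_1-X_2)\,{\bf 1}\{aX_1+bX_2>x\}]}{v(a-b)} .$$
Interchanging $X_1$ and $X_2$ on the event $X_1<X_2$ gives
\begin{equation}
\label{wedge}
v(a-b)\,q(x)=E[(X_1-X_2)_+\,{\bf 1}\{bX_1+aX_2\leq x<aX_1+bX_2\}].
\end{equation}
Since $E(X_1-X_2)_+^2=v$, the function $q$ is a probability density. Let $Y$ have this density. For smooth $g$ with derivative of polynomial growth, (\ref{wedge}) gives
\begin{equation}
\label{test}
Eg'(Y)=\frac{E[(X_1-X_2)\,g(aX_1+bX_2)]}{v(a-b)} .
\end{equation}
The fourth cumulant $\kappa_4$ of $X$ is at most $6v$, by Lemma~\ref{known}(a) or by direct calculation. Taking $g(x)=x^3/3$ in (\ref{test}), we find
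\begin{equation}
\label{second}
EY^2=v(a^2+b^2)+\frac{\kappa_4}{3v}(a^2+ab+b^2)\leq v(a^2+b^2)+3(a^2+b^2)\leq8.
\end{equation}
If $X$ is log-concave, the integrand in (\ref{wedge}) times the joint density of $(X_1,X_2)$ is log-concave in $(x,x_1,x_2)$. So $q$ is log-concave by Lemma~\ref{prekopa}. If $X$ is a centered gamma variable, (\ref{test}) with $g(x)=e^{{\rm i}tx}$ gives
\begin{equation}
\label{gammaY}
Ee^{{\rm i}tY}=\frac{\varphi(at)\,\varphi(bt)}{(1-{\rm i}at)(1-{\rm i}bt)} .
\end{equation}
In that case $Y$ is a shifted linear combination of independent gamma variables.

Up to rearrangements, which do not affect distributions, $\eta$ can be joined to $\theta$ by finitely many segments of the following kind (Marshall, Olkin and Arnold 2011, Lemma~2.B.1). On each segment one component $\nu_i=a$ increases at unit speed, another component $\nu_j=b$ decreases at unit speed, the others are fixed, and $a>b$ in the interior. Every $\nu$ on this path satisfies $\nu\prec\theta$, and so $\|\nu\|_\infty\leq1$. In the interior of a segment, $u=s_\nu^2$ increases at rate $2v(a-b)$. Also $S_\nu$ has no atoms, and the derivative of $E(S_\nu-x)_+$ along the segment is
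$$E[(X_i-X_j)\,{\bf 1}\{S_\nu>x\}]=v(a-b)\,Eq(x-R),\qquad R=\sum_{k\neq i,j}\nu_kX_k .$$
Define $B_u(x)=Eq(x-R)$. This is the density of $Y+R$ with $Y$ and $R$ independent, and the last display shows that it is continuous. Integrating along the path, with $u$ as the parameter, gives (\ref{rep}). The finitely many endpoints of segments can be ignored. The density $B_u$ is log-concave when $X$ is, and is unimodal by Lemma~\ref{known}(c) in the gamma case.

Put $s=\sqrt u$. Since $ER=0$ and $\Var R=s^2-v(a^2+b^2)$, (\ref{second}) gives $E(Y+R)^2\leq s^2+3(a^2+b^2)$. By Lemma~\ref{known}(b), every mode $M$ of $B_u$ satisfies
\begin{equation}
\label{crude}
|M|\leq2\sqrt{s^2+6}.
\end{equation}
In the log-concave case $a^2+b^2\leq s^2$, so that also $|M|\leq4s$.

Finally, put $K=9C_2$ and $s_*=\max(4,2K)$, and suppose $s\geq s_*$. The $N(0,s^2)$ density has derivative zero at the origin, and its second derivative is at most $-s^{-3}/4$ on $[-s/2,s/2]$. Lemma~\ref{normal}, applied to $Y+R$, gives
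$$|B_u'(0)|\leq C_2s^{-3},\qquad B_u''(x)\leq-\tfrac14s^{-3}+C_2s^{-4}\leq-\tfrac18s^{-3}\quad\text{for }|x|\leq s/2 .$$
Hence $B_u'(-K)>0>B_u'(K)$, and by unimodality all modes lie in $[-K,K]$. Take $C_1=2\sqrt{s_*^2+6}$, which exceeds $K$. Part (a) follows from the preceding sentence when $s\geq s_*$, and from (\ref{crude}) when $s<s_*$. If $s\geq2C_1$, then $s\geq s_*$ and $[-C_1,C_1]\subset[-s/2,s/2]$, which gives part (b).
\end{proof}

{\bf Remark 3.} The order of the window in Theorem~\ref{location} cannot be improved, however large $n$ is. Let $X$ be standard exponential, $\eta=(1,\ldots,1)$ and $\theta=(1+t,1-t,1,\ldots,1)$. By (\ref{rep}) and (\ref{gammaY}), a multiple of $D$ converges as $t\downarrow0$ to the gamma$(n+2,1)$ density. The crossing point therefore tends to $n+1=ES_\theta+1$. Some lower bound on $\alpha\sum\theta_i^2/\max\theta_i^2$ is needed in Theorem~\ref{main}(c), as Theorem~\ref{many} shows. We do not know whether the conditions on the weights in (a) and (b) can be removed. By Proschan (1965) and Yu (2017), they can be for symmetric log-concave laws and, with nonnegative weights, for gamma laws with $\alpha\geq1$.

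\end{document}
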